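\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dv}{div}
\begin{document}

\title{Spaces and limits of metrics with spectral Ricci curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the metrics on a closed $n$-manifold that satisfy a lower bound on the
first eigenvalue of $-\gamma\Delta+\Ric$. For $n\geqslant5$ and
$\gamma>\frac{n-1}{n-2}$, we show that every superlevel set of the volume
normalized eigenvalue is contractible. In particular, the space of metrics of
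positive spectral Ricci curvature is contractible. The range of $\gamma$ is
optimal. In the opposite direction, we prove that for all $n\geqslant3$ and all
$\gamma\geqslant0$ a spectral Ricci bound passes to H\"older limits of metrics,
which is false for the spectral scalar curvature.
\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Myers says that a closed manifold of positive Ricci
curvature has finite fundamental group. The opposite sign behaves very
differently. Lohkamp \cite{Loh94,Loh95} proved that on any closed manifold of
dimension at least three, the metrics of negative Ricci curvature form a
non-empty contractible space.

Lower Ricci bounds in the \textit{spectral} sense arise on stable minimal
hypersurfaces, and they were used for the stable Bernstein problem in
\cite{CLMS24,Maz24}. They depend on a parameter $\gamma$ and become weaker as
$\gamma$ grows. We show that in dimensions at least five they pass from the
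behavior found by Myers to the behavior found by Lohkamp at a single value of
$\gamma$.

Throughout, $M$ is a closed connected manifold of dimension $n\geqslant3$.
Metrics are smooth unless stated otherwise, and spaces of metrics carry the
$C^\infty$ topology.

\begin{definition}
Let $\rho_g(x)$ be the least eigenvalue of $\Ric_g$ at $x$. For
$\gamma\geqslant0$ and a domain $U$, we set
\[
 Q_g(\varphi;U)=\int_U\big(\gamma|\nabla\varphi|^2+\rho_g\varphi^2\big)\,\mathrm dV_g,
 \qquad
 \lambda_\gamma(g)=\inf_{\varphi\not\equiv0}
 \frac{Q_g(\varphi;M)}{\int_M\varphi^2\,\mathrm dV_g}.
\]
For $\Lambda\in\mathbb R$, we define
\[
 \mathcal R^\gamma_\Lambda(M)=\{g:\ \lambda_\gamma(g)\Vol(M,g)^{2/n}>\Lambda\}.
\]
We say that the metrics in $\mathcal R^\gamma_0(M)$ have positive spectral Ricci
curvature.
\end{definition}

\subsection{Spaces of metrics}

For the scalar curvature $R_g$, the corresponding spaces were determined by
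Antonelli-Frenck-Hanke \cite{AFH26}, who strengthened and proved a conjecture of
Gromov \cite[Section 6.1.2]{Gro23}. The space of metrics with
$-\gamma\Delta_g+R_g>0$ is homotopy equivalent to the space of metrics of
positive scalar curvature if $0\leqslant\gamma\leqslant\frac{4(n-1)}{n-2}$, and
it is contractible for larger $\gamma$.

For the Ricci curvature, Antonelli-Xu \cite[Theorem 1]{AX24} proved that if
$0\leqslant\gamma\leqslant\frac{n-1}{n-2}$ and $\lambda_\gamma(g)>0$, then
\begin{equation}\label{eq AX}
 \pi_1(M)\text{ is finite}\quad\text{and}\quad
 \lambda_\gamma(g)\Vol(M,g)^{2/n}\leqslant(n-1)\Vol(\mathbb S^n)^{2/n}.
\end{equation}
See also Bour-Carron \cite{BC17}, and Antonelli-Li-Sweeney \cite{ALS26} for
manifolds with boundary. For $\gamma>\frac{n-1}{n-2}$, Antonelli-Xu \cite{AX25}
showed that positive spectral Ricci curvature is preserved by connected sums.
To our knowledge, the homotopy type of $\mathcal R^\gamma_0(M)$ in this range was
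not known. Our first result determines it.

\begin{theorem}\label{thm contractible}
Let $n\geqslant5$ and $\gamma>\frac{n-1}{n-2}$. For every $\Lambda\in\mathbb R$,
the space $\mathcal R^\gamma_\Lambda(M)$ is contractible, and in particular
non-empty. The same is true of its intersection with each conformal class.
\end{theorem}

\begin{remark}
The range of $\gamma$ is optimal on every $M$. Indeed, if
$\gamma\leqslant\frac{n-1}{n-2}$, then \eqref{eq AX} shows that
$\mathcal R^\gamma_\Lambda(M)$ is empty for large $\Lambda$. If moreover
$\pi_1(M)$ is infinite, then $\mathcal R^\gamma_0(M)$ is already empty.
\end{remark}

We deduce Theorem \ref{thm contractible} from a deformation theorem. It raises
$\lambda_\gamma$ as much as we wish on a compact family of metrics, and loses
almost nothing along the way. It holds in all dimensions $n\geqslant3$ under the
condition
\begin{equation}\label{eq range}
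 \gamma>\tfrac{n-1}{n-2}\quad\text{and}\quad\gamma\geqslant\tfrac4{n-2}.
\end{equation}
For $n\geqslant5$, the first inequality implies the second.

\begin{theorem}\label{thm deform}
Assume \eqref{eq range}. There is a constant $C_0=C_0(n,\gamma)$ with the
following property. Let $\{g_s\}_{s\in K}$ be a continuous family of metrics on
$M$ with $K$ compact, and let $\eta,A>0$. Then there is a continuous family of
functions $v_{s,t}\in C^\infty(M)$, $(s,t)\in K\times[0,1]$, with $v_{s,0}=0$ and
$0\leqslant v_{s,t}\leqslant C_0$, such that the metrics
$g_{s,t}=e^{2v_{s,t}}g_s$ satisfy
\begin{enumerate}[(a)]
 \item $\lambda_\gamma(g_{s,t})\geqslant\lambda_\gamma(g_s)-\eta$ for all $s$ and $t$;
 \item $\lambda_\gamma(g_{s,1})\geqslant A$ for all $s$;
 \item $\Vol(\{v_{s,t}\neq0\},g_s)\leqslant\eta$ and
 $d_{g_s}\leqslant d_{g_{s,t}}\leqslant d_{g_s}+\eta$ for all $s$ and $t$.
\end{enumerate}
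\end{theorem}

\begin{remark}
As the proof will show, Theorem \ref{thm contractible} also holds for $n=4$,
$\gamma\geqslant2$ and for $n=3$, $\gamma\geqslant4$. We do not determine the
optimal ranges in these two dimensions. For $n=3$ the threshold $\frac{n-1}{n-2}$
is certainly wrong. Since $R_g\geqslant3\rho_g$, the conformal Laplacian of a
metric in $\mathcal R^\gamma_0(M)$ is positive when $\gamma\leqslant\frac83$, so
$\mathcal R^\gamma_0(T^3)$ is empty for these $\gamma$.
\end{remark}

The proof of Theorem \ref{thm deform} has three parts. First, we find a
conformal change of a Euclidean ball on which $Q$ is coercive with no boundary
condition. Second, we join it to the flat metric through metrics on
$\mathbb R^n$ on which $Q$ controls the Dirichlet energy. Third, we run this
path in tiny balls around the points of a net, and then enlarge the balls.
Inserting a local model along a fine net is the scheme of Lohkamp \cite{Loh94}.
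Our model starts with a neck of the kind used in \cite{BC17,AX25}. The neck is
followed by a hyperbolic-like funnel in which the weight changes its exponent,
and this allows us to close the model with a cap.

\subsection{Limits of metrics}

Gromov \cite{Gro14} proved that pointwise lower bounds on the scalar curvature
pass to uniform limits of metrics. The same holds for the Ricci curvature by the
stability of the curvature-dimension condition \cite{LV09,Stu06}. In their work
on scalar curvature, Mazurowski-Yao \cite{MY26} asked for a spectral version of
Gromov's theorem.

Under \eqref{eq range}, Theorem \ref{thm deform} shows that spectral Ricci
bounds do not survive $L^p$ convergence, $p<\infty$, even when the metrics are
uniformly equivalent and the distances converge. They do survive H\"older
convergence, with no restriction on $\gamma$.

\begin{theorem}\label{thm holder}
Let $n\geqslant3$ and $0<\alpha<1$. Let $g_j$ and $g$ be metrics on $M$ with
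$g_j\to g$ in $C^{0,\alpha}$. Then for every $\varphi\in C^\infty(M)$,
\begin{equation}\label{eq usc}
 \limsup_{j\to\infty}\int_M\rho_{g_j}\varphi^2\,\mathrm dV_{g_j}
 \leqslant\int_M\rho_g\varphi^2\,\mathrm dV_g .
\end{equation}
Consequently,
$\limsup_{j}\lambda_\gamma(g_j)\leqslant\lambda_\gamma(g)$ for every
$\gamma\geqslant0$.
\end{theorem}

We do not know whether $C^{0,\alpha}$ can be replaced by $C^0$.

\begin{remark}
The scalar curvature analog of Theorem \ref{thm holder} is false. Let
$\gamma>\gamma_c=\frac{4(n-1)}{n-2}$ and $\alpha<a<1$. On the flat torus
$(\mathbb R^n/2\pi\mathbb Z^n,g)$, take $g_j=e^{2v_j}g$ with
$v_j=j^{-a}\sin(jx^1)$. Then $g_j\to g$ in $C^{0,\alpha}$. In terms of
$\psi=e^{(n-2)v_j/2}\varphi$, the quadratic form of
$-\gamma\Delta_{g_j}+R_{g_j}$ is
\[
 \int\Big(\gamma_c|\nabla\psi|^2
 +(\gamma-\gamma_c)\big|\nabla\psi-\tfrac{n-2}2\psi\nabla v_j\big|^2\Big)
 \geqslant c\int\big(|\nabla\psi|^2+|\nabla v_j|^2\psi^2\big).
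\]
By the Poincar\'e inequality on each period of $v_j$, this is at least
$c'j^{2-2a}\int\psi^2$. So the first eigenvalue tends to $+\infty$, while it is
zero for $g$.
\end{remark}

\subsection{Applications and extensions}

Antonelli-Xu \cite{AX25} asked whether $\lambda_\gamma>\lambda$ is stable under
surgeries of codimension at least $\ell$, when $2<\ell\leqslant n-1$ and
$\gamma>\frac{\ell-1}{\ell-2}$. These values of $\gamma$ satisfy
\eqref{eq range}. So by Theorem \ref{thm deform}, a closed manifold obtained by
such a surgery carries a metric with the same bound.

Theorem \ref{thm holder} allows $L^1$ errors in a pointwise Ricci bound.

\begin{corollary}\label{cor L1}
Let $g_j\to g$ in $C^{0,\alpha}$ and $\kappa\in\mathbb R$. If
$\int_M(\kappa-\rho_{g_j})_+\,\mathrm dV_{g_j}\to0$, then
$\Ric_g\geqslant\kappa g$.
\end{corollary}

Finally, consider the weighted Ricci curvature
\[
 \Ric^N_f=\Ric+\nabla^2f-\tfrac1{N-n}\,\mathrm df\otimes\mathrm df .
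\]
If $N\leqslant1$ or $N>n$, then $\Ric_f^N>0$ forces $\pi_1(M)$ to be finite, see
\cite{Lot03,Wyl17}. For $1<N<n$ there is no obstruction at all.

\begin{corollary}\label{cor BE}
Let $n\geqslant5$ and $1<N<n$. Every conformal class on $M$ contains a metric
that satisfies $\Ric^N_f>0$ for some $f\in C^\infty(M)$.
\end{corollary}

The paper is arranged as follows.

In Section \ref{sec basics}, we collect two elementary facts about the form $Q$.

In Section \ref{sec model}, we construct the path of model metrics.

In Section \ref{sec deform}, we insert the models into a family of metrics and
prove Theorems \ref{thm deform} and \ref{thm contractible} and Corollary
\ref{cor BE}.

In Section \ref{sec holder}, we prove Theorem \ref{thm holder} and Corollary
\ref{cor L1}.

In Appendix \ref{app}, we list the curvature formulas that we use.

\section{Basics of the spectral Ricci curvature}\label{sec basics}

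In this section, we recall how a positive function gives a lower bound for $Q$,
and we compare $Q$ on a small ball with its Euclidean model. We write $g_E$ for
the Euclidean metric and $B_R$ for the ball of radius $R$ about the origin of
$\mathbb R^n$.

\subsection{The ground state identity}

Let $u>0$ be of class $C^{1,1}$ and set $Y=\nabla\log u$. Since
$\dv Y+|Y|^2=u^{-1}\Delta u$, we have almost everywhere
\begin{equation}\label{eq ground}
 \gamma|\nabla\varphi|^2+\rho\varphi^2
 =\gamma|\nabla\varphi-\varphi Y|^2+\gamma\dv(\varphi^2Y)
 +(\rho-\gamma u^{-1}\Delta u)\varphi^2 .
\end{equation}
Taking $u=|y|^{2-n}$ in Euclidean space gives
\begin{equation}\label{eq exterior}
 \int_{\mathbb R^n\setminus B_1}|\nabla\varphi|^2
 \geqslant(n-2)\int_{\partial B_1}\varphi^2,
 \qquad\varphi\in C_c^\infty(\mathbb R^n).
\end{equation}

\subsection{Small balls}

Let $\{g_s\}_{s\in K}$ be a compact family of metrics on $M$. Let
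$\{V_t\}_{t\in[0,1]}$ be a continuous family of smooth radial functions on
$\mathbb R^n$ supported in $\bar B_{3/2}$, and set $h_t=e^{2V_t}g_E$. For
$x\in M$ and small $\varepsilon>0$, we use the exponential map of $g_s$ to define
\[
 V_{s,t}^{x,\varepsilon}(\exp_x(\varepsilon y))=V_t(y),\qquad|y|<2,
\]
and we extend this function by zero. Because $V_t$ is radial, it does not depend
on the isometric identification of $T_xM$ with $\mathbb R^n$. It depends
continuously on $(s,t,\varepsilon)$ in $C^\infty(M)$.

\begin{lemma}\label{lm rescale}
Let $\hat h$ be the pull-back of
$\varepsilon^{-2}\exp(2V_{s,t}^{x,\varepsilon})g_s$ by
$y\mapsto\exp_x(\varepsilon y)$. For small $\varepsilon$ and
$2\leqslant R\leqslant\varepsilon^{-1/2}$,
\[
 |Q_{\hat h}(\varphi;B_R)-Q_{h_t}(\varphi;B_R)|
 \leqslant C\int_{B_R}\big(\varepsilon|\nabla\varphi|^2+\varepsilon^2\varphi^2\big),
\]
where $C$ depends only on $\gamma$ and the two families.
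\end{lemma}

\begin{proof}
Let $\hat g$ be the pull-back of $\varepsilon^{-2}g_s$, so that
$\hat h=e^{2V_t}\hat g$. In normal coordinates we have
$\hat g-g_E=O(\varepsilon^2|y|^2)=O(\varepsilon)$ on $B_R$, which bounds the
difference of the gradient terms. On $B_2$, we have
$\hat g-g_E=O(\varepsilon^2)$ in $C^2$. Outside $B_2$, we have $\rho_{h_t}=0$ and
$\rho_{\hat h}=\rho_{\hat g}=O(\varepsilon^2)$. These two facts bound the
difference of the curvature terms.
\end{proof}

\section{A path of model metrics}\label{sec model}

In this section, we assume \eqref{eq range} and write $m=n-1$ and $k=n-2$. Our
aim is the following.

\begin{proposition}\label{prop model}
There are a constant $c>0$ and a path $\{V_t\}_{t\in[0,1]}$ of non-negative
radial functions supported in $\bar B_{3/2}$, continuous in
$C^\infty(\mathbb R^n)$ and with $V_0=0$, such that $h_t=e^{2V_t}g_E$ satisfies
\begin{enumerate}[(a)]
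 \item $Q_{h_t}(\varphi;\mathbb R^n)\geqslant c\int_{\mathbb R^n}|\nabla\varphi|^2$
 for all $t$ and all $\varphi\in C_c^\infty(\mathbb R^n)$;
 \item $Q_{h_1}(\varphi;B_2)\geqslant c\int_{B_2}(|\nabla\varphi|^2+\varphi^2)$
 for all $\varphi\in C^\infty(\bar B_2)$.
\end{enumerate}
\end{proposition}

\subsection{Reduction to two differential inequalities}

On the punctured unit ball we use the coordinate $\tau=-\log|y|\geqslant0$, and
a dot denotes $\mathrm d/\mathrm d\tau$. Let $p\geqslant-1$ and $X$ be Lipschitz
functions of $\tau$ with $p(0)=-1$ and with $(p,X)=(-1,0)$ for large $\tau$. Set
\begin{equation}\label{eq v u}
 v=\int_0^\tau(p+1),\qquad u=\exp\Big(-\frac1\gamma\int_0^\tau X\Big),
\end{equation}
and extend $v$ by zero outside $B_1$. Both functions are constant near the
origin. Moreover $0\leqslant v\in C^{1,1}(\mathbb R^n)$ and
$u\in C^{1,1}(\bar B_1)$. On the punctured ball,
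\[
 h=e^{2v}g_E=f^2(\mathrm d\tau^2+g_{\mathbb S^m}),\qquad f=e^{v-\tau},
 \qquad\dot f=pf .
\]
By \eqref{eq warped}, the inequality $-\gamma u^{-1}\Delta_hu+\rho_h\geqslant0$
holds almost everywhere in $B_1$ if and only if
\begin{align}
 E_1&:=\dot X-m\dot p+kpX-\gamma^{-1}X^2\geqslant0,\label{eq E1}\\
 E_2&:=\dot X-\dot p+kpX-\gamma^{-1}X^2+k(1-p^2)\geqslant0\label{eq E2}
\end{align}
for almost every $\tau$. They come from the radial and the tangential Ricci
curvature respectively. The outward derivative of $\gamma\log u$ on
$\partial B_1$ is $X(0)$. So when \eqref{eq E1} and \eqref{eq E2} hold,
\eqref{eq ground} gives
\begin{equation}\label{eq ball}
 Q_h(\varphi;B_1)\geqslant
 \gamma\int_{B_1}u^2|\nabla(\varphi/u)|_h^2\,\mathrm dV_h
 +X(0)\int_{\partial B_1}\varphi^2 .
\end{equation}

\subsection{A family of solutions}

\begin{lemma}\label{lm ode}
There is a family $(p_t,X_t)$, $t\in[0,1]$, of solutions of \eqref{eq E1} and
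\eqref{eq E2} as above, such that
\begin{enumerate}[(a)]
 \item $(p_0,X_0)\equiv(-1,0)$, $\inf_tX_t(0)>-k\gamma$ and $X_1(0)>0$;
 \item $p_t$, $\dot p_t$ and $X_t$ are uniformly bounded, and
 $(p_t,X_t)=(-1,0)$ for $\tau\geqslant T$ with $T$ independent of $t$;
 \item $t\mapsto p_t$ is continuous in $W^{1,n}(0,T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first fix some constants. The concave function
\[
 q(\sigma)=m\sigma-m-\gamma^{-1}\sigma^2
\]
satisfies, by \eqref{eq range},
\[
 q(2)=m-4/\gamma\geqslant1,\qquad q(m)=m(k-m/\gamma)>0 .
\]
Also $2\leqslant m<k\gamma$. So we can choose $\beta$, $\sigma_1$ and $\kappa>0$
with
\[
 m<\beta<\sigma_1<k\gamma,\qquad q\geqslant\kappa\ \text{ on }[2,\sigma_1].
\]
We then choose $0<P_0<P_1$ with
\[
 \beta(1+P_0)<k\gamma,\qquad(\sigma_1-\beta)P_1>\beta .
\]
As $t$ runs through $[0,1]$, we let a point $(P,\sigma)$ move along the polygonal
path
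\[
 (-1,2)\longrightarrow(P_0,2)\longrightarrow(P_0,\sigma_1)
 \longrightarrow(P_1,\sigma_1).
\]
Write $P_+=\max\{P,0\}$. The solution belonging to $(P,\sigma)$ consists of the
following three arcs, after which it stays at $(p,X)=(-1,0)$.

\textbf{I. The neck.} We start at $p=-1$ and
\begin{equation}\label{eq initial}
 X(0)=\sigma P_+-\beta(P+1),
\end{equation}
and we set $\dot p=L$ and $\dot X=\beta L$ until $(p,X)=(P,\sigma P_+)$. Then
\[
 E_1=(\beta-m)L+O(1),\qquad E_2=(\beta-1)L+O(1).
\]
The terms $O(1)$ depend only on $(p,X)$, which lies in a compact set independent
of $L$ and $t$. Since $\beta>m$, one large constant $L$ makes $E_1$ and $E_2$
positive for all $t$.

\textbf{II. The funnel.} This arc is present only when $\sigma>2$, and then
$P\geqslant P_0>0$. We set
\[
 \dot p=p^2,\qquad X=\varsigma p,\qquad\varsigma=\sigma-\kappa\log(p/P),
\]
until $\varsigma=2$. This takes the time $(1-e^{(2-\sigma)/\kappa})/P$. Since
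$\dot X=(\varsigma-\kappa)p^2$ and $\varsigma\in[2,\sigma_1]$,
\[
 E_1=(q(\varsigma)-\kappa)p^2\geqslant0,\qquad
 E_2=(q(\varsigma)-\kappa)p^2+k>0 .
\]

\textbf{III. The cap.} At this point $X=2p_+$, whether or not the funnel is
present. We keep $X=2p_+$ and set $\dot p=-k$ until $p=-1$. While $p>0$,
\[
 E_1=(m-2)k+(2k-4/\gamma)p^2\geqslant0,\qquad E_2=(k-4/\gamma)p^2\geqslant0 .
\]
While $-1<p<0$, we have $E_1=mk$ and $E_2=k+k(1-p^2)$. After the cap,
$E_1=E_2=0$.

It remains to check (a), (b) and (c). At $(P,\sigma)=(-1,2)$ all three arcs are
trivial. On the first two segments of the path $P\leqslant P_0$, so
\eqref{eq initial} gives $X(0)\geqslant-\beta(1+P_0)>-k\gamma$. On the third
segment $X(0)=(\sigma_1-\beta)P-\beta\geqslant-\beta$, and this is positive at
$P=P_1$. This proves (a). The durations and the end points of the arcs depend
continuously on $t$, which gives (b). For the same reason, $\dot p_{t'}$
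converges boundedly and almost everywhere to $\dot p_t$ as $t'\to t$, which gives
(c).
\end{proof}

\subsection{Coercivity and smoothing}

\begin{proof}[Proof of Proposition \ref{prop model}]
Let $v_t$ and $u_t$ be given by Lemma \ref{lm ode} and \eqref{eq v u}. We first
prove the two estimates for the $C^{1,1}$ metrics $h=e^{2v_t}g_E$. The functions
$v_t$, $\log u_t$ and $\nabla\log u_t$ are uniformly bounded. So the Poincar\'e
inequality with a boundary term, applied to $\varphi/u_t$, gives
\begin{equation}\label{eq trace}
 \|\varphi\|^2_{H^1(B_1)}\leqslant
 C\Big(\int_{B_1}u_t^2|\nabla(\varphi/u_t)|_h^2\,\mathrm dV_h
 +\int_{\partial B_1}\varphi^2\Big)
\end{equation}
with $C$ independent of $t$.

Choose $0<a<1$ with $\inf_tX_t(0)+ak\gamma>0$. By \eqref{eq ball} and
\eqref{eq exterior},
\begin{align*}
 Q_h(\varphi;\mathbb R^n)\geqslant{}&
 \gamma\int_{B_1}u_t^2|\nabla(\varphi/u_t)|_h^2\,\mathrm dV_h
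 +(X_t(0)+ak\gamma)\int_{\partial B_1}\varphi^2\\
 &+(1-a)\gamma\int_{\mathbb R^n\setminus B_1}|\nabla\varphi|^2 .
\end{align*}
Together with \eqref{eq trace}, this proves (a). Since $X_1(0)>0$,
\eqref{eq ball} and \eqref{eq trace} give for $t=1$
\[
 Q_h(\varphi;B_2)\geqslant c\|\varphi\|_{H^1(B_1)}^2
 +\gamma\int_{B_2\setminus B_1}|\nabla\varphi|^2 ,
\]
and (b) follows from the Poincar\'e inequality on $B_2$.

Now let $V_t$ be the convolution of $v_t$ with a non-negative radial mollifier
of radius $b<\frac12$. By Lemma \ref{lm ode}, the path $t\mapsto v_t$ is
continuous in $W^{2,n}$ and bounded in $C^{1,1}$. Hence $V_t\to v_t$ in
$C^1\cap W^{2,n}$ as $b\to0$, uniformly in $t$. The least eigenvalue of a
symmetric matrix is a Lipschitz function of the matrix. So by
\eqref{eq conformal}, the least Ricci curvatures converge in $L^n$, uniformly in
$t$. By the H\"older and Sobolev inequalities, the mollification changes the form
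$Q$ by $o(1)\|\varphi\|_{H^1(B_2)}^2$. For $\varphi\in C_c^\infty(\mathbb R^n)$,
we also have
$\|\varphi\|_{H^1(B_2)}\leqslant C\|\nabla\varphi\|_{L^2(\mathbb R^n)}$. So for
small $b$, both estimates hold for $V_t$ with a smaller constant $c$.
\end{proof}

\section{Deformations of families of metrics}\label{sec deform}

In this section, we prove Theorems \ref{thm deform} and \ref{thm contractible}.
We take $V_t$ and $c$ from Proposition \ref{prop model} and set
$C_0=\max_t\max V_t$. Gradients, integrals and norms on $M$ refer to $g_s$
unless another metric is indicated. All constants are uniform in $s$ and $t$.

Fix a metric $\bar g$ and $L\geqslant1$ with
$L^{-2}\bar g\leqslant g_s\leqslant L^2\bar g$. For small $\delta>0$, let
$\{x_i\}$ be a maximal $\delta$-separated subset of $(M,\bar g)$. It has at most
$C\delta^{-n}$ points. The $\bar g$-balls $D_i$ of radius $\delta$ about the
$x_i$ cover $M$, with multiplicity bounded in terms of $n$. For
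$0<\varepsilon\leqslant\delta/(8L)$, the $g_s$-balls $U_i$ of radius
$2\varepsilon$ about the $x_i$ are disjoint, and $U_i\subset D_i$. We define
\[
 g(s,t,\varepsilon)=\exp\Big(2\sum_iV_{s,t}^{x_i,\varepsilon}\Big)g_s .
\]
This metric lies between $g_s$ and $e^{2C_0}g_s$, and it equals $g_s$ outside
the $U_i$.

\subsection{Switching on the models}

\begin{lemma}\label{lm switch}
Fix the net $\{x_i\}$ and $\eta>0$. If $\varepsilon$ is small enough, then
\[
 \lambda_\gamma(g(s,t,\varepsilon))\geqslant\lambda_\gamma(g_s)-\eta
 \quad\text{for all }s\text{ and }t.
\]
\end{lemma}

\begin{proof}
In this proof the constants may depend on the net and on $\eta$, but not on
$\varepsilon$. Write $g'=g(s,t,\varepsilon)$ and $\mu=\lambda_\gamma(g_s)-\eta$,
and note that $\mu$ is bounded. Let $r$ be the $g_s$-distance to the net. Let
$\omega$ equal $0$ where $r\leqslant2\varepsilon$, equal $\pi/2$ where
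$r\geqslant\sqrt\varepsilon$, and be affine in $\log r$ in between. Then
$|\nabla\omega|\leqslant Cr^{-1}|\log\varepsilon|^{-1}$. Given $\varphi$, set
$\varphi_0=\varphi\cos\omega$ and $\varphi_1=\varphi\sin\omega$. Both $\varphi_1$
and $\nabla\omega$ vanish where $g'\neq g_s$. So the usual localization formula
reads
\begin{equation}\label{eq ims}
\begin{aligned}
 Q_{g'}(\varphi;M)-\mu\int\varphi^2\,\mathrm dV_{g'}
 ={}&\Big(Q_{g'}(\varphi_0;M)-\mu\int\varphi_0^2\,\mathrm dV_{g'}\Big)\\
 &+\Big(Q_{g_s}(\varphi_1;M)-\mu\int\varphi_1^2\Big)
 -\gamma\int|\nabla\omega|^2(\varphi_0^2+\varphi_1^2).
\end{aligned}
\end{equation}

The function $\varphi_0$ is supported in disjoint balls of radius
$\sqrt\varepsilon$. After rescaling by $\varepsilon^{-1}$, each of its pieces
becomes a function $\psi$ supported in $\bar B_{\varepsilon^{-1/2}}$. For such a
function $\int\psi^2\leqslant C\varepsilon^{-1}\int|\nabla\psi|^2$. Lemma
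\ref{lm rescale} and Proposition \ref{prop model}(a) then give
$Q_{\hat h}(\psi;B_{\varepsilon^{-1/2}})\geqslant(c-C\varepsilon)\int|\nabla\psi|^2$.
Scaling back, we obtain for small $\varepsilon$
\[
 Q_{g'}(\varphi_0;M)\geqslant\frac c2\int|\nabla\varphi_0|^2,\qquad
 \int\varphi_0^2\leqslant C\varepsilon\int|\nabla\varphi_0|^2 .
\]
So the first bracket in \eqref{eq ims} is at least $c_1\|\varphi_0\|_{H^1}^2$,
where $c_1>0$ does not depend on $\varepsilon$.

The second bracket is at least $\eta\|\varphi_1\|_{L^2}^2$, and it is also at
least $\gamma\|\nabla\varphi_1\|_{L^2}^2-C\|\varphi_1\|_{L^2}^2$. A convex
combination shows that it is at least $c_1\|\varphi_1\|_{H^1}^2$, after
decreasing $c_1$.

Finally, the Hardy inequality $\int r^{-2}\psi^2\leqslant C\|\psi\|_{H^1}^2$ holds
on $M$ because $n\geqslant3$. It bounds the last integral in \eqref{eq ims} by
$C|\log\varepsilon|^{-2}(\|\varphi_0\|_{H^1}^2+\|\varphi_1\|_{H^1}^2)$. Hence
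\eqref{eq ims} is non-negative for small $\varepsilon$.
\end{proof}

\subsection{Enlarging the balls}

Once the models are switched on, nothing more is lost.

\begin{lemma}\label{lm enlarge}
There is $\varepsilon_0>0$, independent of the net, such that
$\lambda_\gamma(g(s,1,\varepsilon))\geqslant\lambda_\gamma(g_s)$ whenever
$\varepsilon\leqslant\min\{\varepsilon_0,\delta/(8L)\}$. Moreover, for each fixed
$0<\theta\leqslant1/(8L)$,
\[
 \inf_{s\in K}\lambda_\gamma(g(s,1,\theta\delta))\to+\infty
 \quad\text{as }\delta\to0 .
\]
\end{lemma}

\begin{proof}
Write $g'=g(s,1,\varepsilon)$, $\lambda=\lambda_\gamma(g_s)$ and
$\Omega=M\setminus\bigcup_iU_i$. We apply Lemma \ref{lm rescale} with $R=2$ and
Proposition \ref{prop model}(b), and scale back. For small $\varepsilon$ this
gives
\begin{equation}\label{eq coercive}
 Q_{g'}(\varphi;U_i)\geqslant
 \frac c2\int_{U_i}\big(|\nabla\varphi|^2+\varepsilon^{-2}\varphi^2\big).
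\end{equation}

Let $u>0$ be the first eigenfunction of $-\gamma\Delta_{g_s}+\rho_{g_s}$. It is
of class $C^2$ since $\rho_{g_s}$ is Lipschitz. Let $Y=\nabla\log u$. The Harnack
inequality and the interior gradient estimate bound $|Y|$ uniformly in $s$, and
then $\dv Y=\gamma^{-1}(\rho_{g_s}-\lambda)-|Y|^2$ is bounded as well. We have
$g'=g_s$ on $\Omega$. By \eqref{eq ground} and the divergence theorem on $M$,
\begin{align*}
 Q_{g'}(\varphi;\Omega)-\lambda\int_\Omega\varphi^2
 &\geqslant\gamma\int_\Omega\dv(\varphi^2Y)
 =-\gamma\sum_i\int_{U_i}\dv(\varphi^2Y)\\
 &\geqslant-C\sum_i\int_{U_i}\big(|\varphi||\nabla\varphi|+\varphi^2\big).
\end{align*}
Adding \eqref{eq coercive}, we get
\[
 Q_{g'}(\varphi;M)-\lambda\int\varphi^2\,\mathrm dV_{g'}\geqslant
 \sum_i\int_{U_i}\Big(\frac c2|\nabla\varphi|^2+\frac c2\varepsilon^{-2}\varphi^2
 -C|\varphi||\nabla\varphi|-C\varphi^2\Big).
\]
The constant $C$ does not depend on the net, and the integrand is non-negative
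for small $\varepsilon$. This proves the first claim.

Now let $\varepsilon=\theta\delta$. Then $U_i$ occupies a definite fraction of
$D_i$, which depends only on $\theta$, $L$ and $n$. So the Poincar\'e inequality
on $D_i$ gives
\[
 \int_{D_i}\varphi^2\leqslant
 C_\theta\delta^2\Big(\int_{D_i}|\nabla\varphi|^2
 +\varepsilon^{-2}\int_{U_i}\varphi^2\Big).
\]
We sum over $i$, and use \eqref{eq coercive} on the $U_i$ and
$\rho_{g_s}\geqslant-C$ on $\Omega$. With $c_2=\min\{c/2,\gamma\}$, this yields
\[
 Q_{g'}(\varphi;M)\geqslant
 c_2\Big(\int|\nabla\varphi|^2+\varepsilon^{-2}\sum_i\int_{U_i}\varphi^2\Big)
 -C\int\varphi^2
 \geqslant(c_\theta\delta^{-2}-C)\int\varphi^2
\]
for some $c_\theta>0$. Since
$\mathrm dV_{g'}\leqslant e^{nC_0}\mathrm dV_{g_s}$, the second claim follows.
\end{proof}

\subsection{Proofs of the deformation and contractibility theorems}

\begin{proof}[Proof of Theorem \ref{thm deform}]
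Let $\theta\leqslant1/(8L)$, $\delta\leqslant1$ and
$\varepsilon\leqslant\theta\delta$. The union of the $U_i$ has volume at most
$C\theta^n$. Consider a minimizing $g_s$-geodesic. Its length inside each $U_i$
is at most $4\theta\delta$. Distinct balls $U_i$ are at distance at least
$\delta/(2L)$ from each other, so the geodesic meets at most
$1+2L\delta^{-1}\operatorname{diam}(M,g_s)$ of them. Hence passing to
$g(s,t,\varepsilon)$ increases its length by at most $C\theta$. We fix $\theta$
so small that (c) holds for all these metrics.

Next, by Lemma \ref{lm enlarge} we fix $\delta$ so small that
$\theta\delta\leqslant\varepsilon_0$ and
$\lambda_\gamma(g(s,1,\theta\delta))\geqslant A$ for all $s$. This fixes the net.
Last, we choose $\varepsilon_1\leqslant\theta\delta$ as in Lemma \ref{lm switch}.

The deformation is the concatenation of the two paths
\[
 t\mapsto g(s,t,\varepsilon_1),\quad0\leqslant t\leqslant1,
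 \qquad\text{and}\qquad
 \varepsilon\mapsto g(s,1,\varepsilon),\quad
 \varepsilon_1\leqslant\varepsilon\leqslant\theta\delta .
\]
It starts at $g_s$ because $V_0=0$. Property (a) holds on the first path by Lemma
\ref{lm switch} and on the second by Lemma \ref{lm enlarge}. Property (b) holds
by the choice of $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm contractible}]
We only use \eqref{eq range}. Let $\mathcal M$ be the space of all metrics or a
conformal class. In both cases $\mathcal M$ is contractible. The function
$\mathcal Y(g)=\lambda_\gamma(g)\Vol(M,g)^{2/n}$ is continuous, so
$\mathcal U=\{g\in\mathcal M:\mathcal Y(g)>\Lambda\}$ is open. Theorem
\ref{thm deform}, applied to a single metric, shows that $\mathcal U$ is
non-empty.

Let $s\mapsto g_s$ be a continuous map from a sphere $\mathbb S^j$ to
$\mathcal U$, where $j\geqslant0$. Extend it to a map from the closed ball
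$K=\bar B^{j+1}$ to $\mathcal M$, and apply Theorem \ref{thm deform}. The
deformation is conformal, so it stays in $\mathcal M$. By (c),
\[
 \Vol(M,g_s)\leqslant\Vol(M,g_{s,t})\leqslant\Vol(M,g_s)+e^{nC_0}\eta .
\]
Since $\min_{\mathbb S^j}\mathcal Y(g_s)>\Lambda$, property (a) with $\eta$ small
gives $g_{s,t}\in\mathcal U$ for all $s\in\mathbb S^j$ and all $t$. Property (b)
with $A$ large gives $g_{s,1}\in\mathcal U$ for all $s\in K$. So the given map is
null-homotopic in $\mathcal U$, and $\mathcal U$ is weakly contractible.

The space $\mathcal U$ is homeomorphic to an open subset of a Fr\'echet space. By
Palais \cite{Pal66}, a weak homotopy equivalence between metrizable manifolds
modeled on locally convex spaces is a homotopy equivalence. Hence $\mathcal U$ is
contractible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor BE}]
The number $b=(n-2)(N-2)/(n-N)$ is increasing in $N$, and it equals
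$-\frac{n-2}{n-1}$ at $N=1$. So we can choose $\gamma>\frac{n-1}{n-2}$ with
$b+\gamma^{-1}\geqslant0$. By Theorem \ref{thm contractible}, the given conformal
class contains a metric $g$ with $\lambda_\gamma(g)>0$. Take a smooth function
$\rho'\leqslant\rho_g$ that is uniformly close to $\rho_g$, and let $u>0$ be the
first eigenfunction of $-\gamma\Delta+\rho'$. Then $W=\gamma\log u$ is smooth and
\[
 \Ric_g>\gamma u^{-1}(\Delta u)\,g=(\Delta W+\gamma^{-1}|\nabla W|^2)\,g .
\]
By \eqref{eq weighted}, the metric $e^{2W}g$ and the function $f=(n-2)W$ satisfy
\[
 \Ric^N_f=\Ric_g-(\Delta W)g+b\,\mathrm dW\otimes\mathrm dW
 >\gamma^{-1}|\nabla W|^2g+b\,\mathrm dW\otimes\mathrm dW\geqslant0 .\qedhere
\]
\end{proof}

\section{H\"older limits with spectral Ricci curvature bounds}\label{sec holder}

In this section, we prove Theorem \ref{thm holder}. We use harmonic coordinates,
as in DeTurck-Kazdan \cite{DK81}, and we bound $\rho_{g_j}$ by a weighted average
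of the Ricci eigenvalues of $g_j$. The weights are tilted in the direction of the
trace-free part of $g_j^{-1}-g^{-1}$. After an integration by parts, the tilt
produces a negative term that dominates all the errors.

For a harmonic chart $x=(x^a)$ of a metric, let
$G^{ab}=\langle\nabla x^a,\nabla x^b\rangle$ be the inverse metric and let
$\Ric^{ab}=\Ric(\nabla x^a,\nabla x^b)$. The Bochner formula gives
\begin{equation}\label{eq bochner}
 \Ric^{ab}=\tfrac12\Delta G^{ab}-\mathcal B^{ab},\qquad
 \mathcal B^{ab}=\langle\nabla^2x^a,\nabla^2x^b\rangle .
\end{equation}
Here $\mathcal B$ is a quadratic form in $\partial G$ whose coefficients are
smooth functions of $G$. The equation $\Delta x^a=0$ reads
\begin{equation}\label{eq gauge}
 \partial_bG^{ab}=\tfrac12G^{ab}(G^{-1})_{cd}\,\partial_bG^{cd}.
\end{equation}
We write $\Psi:S=\Psi_{ab}S^{ab}$. If $\Psi$ is positive definite and $\Psi:G=1$,
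then $\rho\leqslant\Psi:\Ric$.

\begin{proof}[Proof of Theorem \ref{thm holder}]
\textbf{Step 1. Localization.} Fix $\eta>0$. Around each point there are a
$g$-harmonic chart $x$, a coordinate ball $U$ with closure in the chart, and a
smooth positive definite matrix function $\Psi$ on $\bar U$ with
\[
 \Psi:G=1,\qquad\Psi:\Ric_g\leqslant\rho_g+\eta .
\]
Here $G$ is the inverse matrix of $g$. Indeed, at the center we take
$(1-\epsilon)e^\flat\otimes e^\flat+\epsilon g/n$, where $e$ is a unit eigenvector
for $\rho_g$ and $\epsilon>0$ is small. We extend this matrix, normalize it and
shrink $U$. We now use a finite partition of unity $\sum\chi_i^2=1$ subordinate
to such balls. Since $\eta$ is arbitrary, it suffices to show that
\begin{equation}\label{eq local}
 \limsup_{j\to\infty}\int_U\rho_{g_j}\varphi^2\,\mathrm dV_{g_j}
 \leqslant\int_U\varphi^2\,\Psi:\Ric_g\,\mathrm dV_g,
 \qquad\varphi\in C_c^\infty(U).
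\end{equation}

\textbf{Step 2. A common harmonic chart.} Let $x_j$ be $g_j$-harmonic in $U$ and
equal to $x$ on $\partial U$. This is a divergence form equation whose
coefficients converge in $C^{0,\alpha}$. The $C^{1,\alpha}$ estimate
\cite[Theorems 8.16 and 8.33]{GT01}, applied to $x_j-x$, shows that $x_j\to x$ in
$C^{1,\alpha}(\bar U)$. We identify $U$ with a Euclidean ball through $x$. For
large $j$, the map $x_j$ is then a diffeomorphism of $U$ that is $C^1$-close to
the identity. We replace $g_j$ by $(x_j)_*g_j$ and $\varphi$ by
$\varphi_j=\varphi\circ x_j^{-1}$, which does not change the integrals on the
left of \eqref{eq local}.

Now the coordinates are harmonic for $g$ and for every $g_j$. The inverse matrix
of $g_j$ is $G_j=G+D$, where $D=D_j\to0$ uniformly. Also $\varphi_j\to\varphi$ in
$C^1$, with supports in a fixed compact subset of $U$.

For a symmetric matrix $S^{ab}$, let $S^\circ=S-\frac1n(g_{cd}S^{cd})G$, and let
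$S^\flat$ be $S$ with its indices lowered by $g$. All norms are taken with $g$.
Set $\xi_b=g_{cd}\partial_bD^{cd}$. Subtracting the equations \eqref{eq gauge}
for $G_j$ and $G$, we find
\[
 \big((\partial_bD)^\circ\big)^{ab}+\big(\tfrac1n-\tfrac12\big)G^{ab}\xi_b
 =O\big(|D|(1+|\partial D|)\big).
\]
Since $n\geqslant3$, this controls $\xi$. So for large $j$,
\begin{equation}\label{eq tracefree}
 |\partial D|^2\leqslant C_1\big(|(\partial D)^\circ|^2+|D|^2\big)
\end{equation}
at every point, with $C_1$ independent of $j$.

\textbf{Step 3. The tilted average.} Let $\Theta$ be a large constant, which we
fix below independently of $j$. Set
\[
 \Psi_j=\frac{\Psi+\Theta(D^\circ)^\flat}
 {\big(\Psi+\Theta(D^\circ)^\flat\big):(G+D)} .
\]
For large $j$ this matrix is positive definite, and $\Psi_j:G_j=1$. It is a fixed
smooth function of the point and of $D$. At $D=0$ this function equals $\Psi$,
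and its derivative with respect to $D$ is
\begin{equation}\label{eq derivative}
 S\longmapsto\Theta(S^\circ)^\flat-(\Psi:S)\Psi .
\end{equation}
By \eqref{eq bochner} and an integration by parts,
\begin{equation}\label{eq Ij}
 \int\rho_{g_j}\varphi_j^2\,\mathrm dV_{g_j}\leqslant
 -\int\Big(\tfrac12G_j^{cd}\,\partial_c(\varphi_j^2\Psi_j):\partial_dG_j
 +\varphi_j^2\,\Psi_j:\mathcal B_j\Big)\mathrm dV_{g_j}.
\end{equation}
We write $\mathrm dV_{g_j}$ as a multiple of $\mathrm dV_g$ and expand
$\partial G_j=\partial G+\partial D$. The integrand on the right, including the
minus sign, is then a polynomial of degree two in $\partial D$. We treat its three
homogeneous parts separately.

The part of degree two is $\varphi_j^2$ times a quadratic form in $\partial D$,
whose coefficients are smooth functions of the point and of $D$. By
\eqref{eq derivative}, at $D=0$ this form is at most
\[
 -\tfrac\Theta2|(\partial D)^\circ|^2+C_2|\partial D|^2 ,
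\]
where $C_2$ does not depend on $\Theta$. We fix $\Theta=2C_1(C_2+2)$. By
\eqref{eq tracefree} and the uniform convergence $D\to0$, the part of degree two
contributes at most $-\|\varphi_j\partial D\|_{L^2}^2+o(1)$ for large $j$.

The part of degree one has the form $\varphi_jF_j\cdot\partial D$. The
coefficient $F_j$ is linear in $(\varphi_j,\partial\varphi_j)$ and depends
smoothly on the point and on $D$. So it converges uniformly to a smooth $F$ that
does not depend on $j$. An integration by parts gives
$\int\varphi_jF\cdot\partial D\,\mathrm dV_g=O(\|D\|_{L^\infty})$, because
$\varphi_j$ is bounded in $C^1$. So this part contributes at most
$o(1)\|\varphi_j\partial D\|_{L^2}+o(1)$.

The part of degree zero converges uniformly to the integrand formed from $g$,
$\Psi$ and $\varphi$. By \eqref{eq bochner} for $g$, the integral of the latter
is the right hand side of \eqref{eq local}.

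The negative term from the first part absorbs the error from the second. This
proves \eqref{eq local}, and hence \eqref{eq usc}.

Finally, for a fixed $\varphi\in C^\infty(M)$, the integrals of
$|\nabla\varphi|^2$ and $\varphi^2$ with respect to $g_j$ converge to those with
respect to $g$. So \eqref{eq usc} gives
\[
 \limsup_{j\to\infty}\lambda_\gamma(g_j)
 \leqslant\frac{Q_g(\varphi;M)}{\int_M\varphi^2\,\mathrm dV_g}.
\]
We conclude by taking the infimum over $\varphi\not\equiv0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor L1}]
The assumption and \eqref{eq usc} give
$\int_M(\rho_g-\kappa)\varphi^2\,\mathrm dV_g\geqslant0$ for all
$\varphi\in C^\infty(M)$. Since $\rho_g$ is continuous,
$\rho_g\geqslant\kappa$.
\end{proof}

\appendix
\section{Curvature formulas}\label{app}

In this appendix, we record the standard formulas used above.

\subsection{Warped products}

Let $h=f(\tau)^2(\mathrm d\tau^2+g_{\mathbb S^{n-1}})$ and $p=\dot f/f$. If $t$ is
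the arclength parameter, so that $\mathrm dt=f\,\mathrm d\tau$, then $f_t=p$ and
$f_{tt}=\dot p/f$. The Ricci tensor has a radial and a tangential eigenvalue. For
$u=u(\tau)$ and $X=-\gamma\dot u/u$, we have
\begin{equation}\label{eq warped}
\begin{aligned}
 f^2\Ric_{\mathrm{rad}}&=-(n-1)\dot p,\\
 f^2\Ric_{\mathrm{tan}}&=-\dot p+(n-2)(1-p^2),\\
 -\gamma f^2u^{-1}\Delta_hu&=\dot X+(n-2)pX-\gamma^{-1}X^2 .
\end{aligned}
\end{equation}

\subsection{Conformal changes}

For $\tilde g=e^{2W}g$,
\begin{equation}\label{eq conformal}
 \Ric_{\tilde g}=\Ric_g-(n-2)(\nabla^2W-\mathrm dW\otimes\mathrm dW)
 -\big(\Delta W+(n-2)|\nabla W|^2\big)g .
\end{equation}
Since
$\tilde\nabla^2W=\nabla^2W-2\,\mathrm dW\otimes\mathrm dW+|\nabla W|^2g$, it
follows that
\begin{equation}\label{eq weighted}
 \Ric_{\tilde g}+(n-2)\tilde\nabla^2W
 =\Ric_g-(\Delta W)g-(n-2)\,\mathrm dW\otimes\mathrm dW .
\end{equation}

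\begin{thebibliography}{CLMS24}

\bibitem[AFH26]{AFH26} G. Antonelli, G. Frenck and B. Hanke, \emph{Spaces of
metrics with positive spectral scalar curvature}, arXiv:2607.28467.

\bibitem[ALS26]{ALS26} G. Antonelli, Y. Li and P. Sweeney Jr., \emph{Rigidity and
flexibility under spectral Ricci lower bounds and mean-convex boundary},
arXiv:2605.11384.

\bibitem[AX24]{AX24} G. Antonelli and K. Xu, \emph{New spectral Bishop-Gromov and
Bonnet-Myers theorems and applications to isoperimetry}, arXiv:2405.08918.

\bibitem[AX25]{AX25} G. Antonelli and K. Xu, \emph{Connected sum of manifolds with
spectral Ricci lower bounds}, arXiv:2505.18320.

\bibitem[BC17]{BC17} V. Bour and G. Carron, \emph{A sphere theorem for three
dimensional manifolds with integral pinched curvature}, Comm. Anal. Geom.
\textbf{25} (2017), 97--124.

\bibitem[CLMS24]{CLMS24} O. Chodosh, C. Li, P. Minter and D. Stryker, \emph{Stable
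minimal hypersurfaces in $\mathbf R^5$}, arXiv:2401.01492.

\bibitem[DK81]{DK81} D. DeTurck and J. Kazdan, \emph{Some regularity theorems in
Riemannian geometry}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{14} (1981),
249--260.

\bibitem[GT01]{GT01} D. Gilbarg and N. Trudinger, \emph{Elliptic partial
differential equations of second order}, Springer, 2001.

\bibitem[Gro14]{Gro14} M. Gromov, \emph{Dirac and Plateau billiards in domains
with corners}, Cent. Eur. J. Math. \textbf{12} (2014), 1109--1156.

\bibitem[Gro23]{Gro23} M. Gromov, \emph{Four lectures on scalar curvature}, in
Perspectives in scalar curvature, Vol. 1, World Scientific, 2023.

\bibitem[Loh94]{Loh94} J. Lohkamp, \emph{Metrics of negative Ricci curvature},
Ann. of Math. (2) \textbf{140} (1994), 655--683.

\bibitem[Loh95]{Loh95} J. Lohkamp, \emph{Curvature $h$-principles}, Ann. of Math.
(2) \textbf{142} (1995), 457--498.

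\bibitem[Lot03]{Lot03} J. Lott, \emph{Some geometric properties of the
Bakry-\'Emery-Ricci tensor}, Comment. Math. Helv. \textbf{78} (2003), 865--883.

\bibitem[LV09]{LV09} J. Lott and C. Villani, \emph{Ricci curvature for
metric-measure spaces via optimal transport}, Ann. of Math. (2) \textbf{169}
(2009), 903--991.

\bibitem[Maz24]{Maz24} L. Mazet, \emph{Stable minimal hypersurfaces in
$\mathbb R^6$}, arXiv:2405.14676.

\bibitem[MY26]{MY26} L. Mazurowski and X. Yao, \emph{Scalar curvature under weak
limits of manifolds}, arXiv:2605.03136.

\bibitem[Pal66]{Pal66} R. Palais, \emph{Homotopy theory of infinite dimensional
manifolds}, Topology \textbf{5} (1966), 1--16.

\bibitem[Stu06]{Stu06} K.-T. Sturm, \emph{On the geometry of metric measure
spaces. I}, Acta Math. \textbf{196} (2006), 65--131.

\bibitem[Wyl17]{Wyl17} W. Wylie, \emph{A warped product version of the
Cheeger-Gromoll splitting theorem}, Trans. Amer. Math. Soc. \textbf{369} (2017),
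6661--6681.

\end{thebibliography}
\end{document}
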